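# Truthful and Efficient Allocation without Money or Priors via Anchored Pacing

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the allocation of resources over many rounds when the principal has no money and no prior on the agents' values. Known reductions from monetary to non-monetary mechanisms need a prior, and known prior-free mechanisms lose a constant fraction of efficiency. We show that this loss disappears when each round involves few agents and the same two agents rarely meet. Given who takes part in each round, our mechanism is exactly truthful in expectation. For every profile of bounded valuations, with high probability it is $(1-o(1))$-Pareto efficient and gives all but an $o(1)$ fraction of the agents nearly the best utility that their fair share can buy at VCG prices. Each round may be an arbitrary combinatorial allocation problem. We make no assumption on the number of goods or on uniqueness of equilibrium.

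We also prove a converse. For rounds of bounded size and equally active agents, such mechanisms exist if and only if the average concentration of an agent's partners tends to zero. The mechanism can be run online under arbitrary ergodic correlation across agents and time. When agents are independent and rarely active, participation need not be observed.

## 1 Introduction

Suppose that a principal hands out shared resources over many rounds, each of which concerns only some of her agents. A truckload of food can reach only nearby food banks, and an instrument is contested only by the labs on that shift. She would like to run an auction in every round, but faces several obstacles.

- *No money:* She can only use artificial currency, whose worth to an agent depends on that agent's private values in all other rounds.
- *No prior:* She does not know how much each agent would spend in an efficient outcome.
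- *Correlation:* Demands may depend on one another and on the past.
- *Fairness:* A fixed priority order is truthful and Pareto efficient, but leaves the last agents with only what nobody else wants.

With a prior and independent agents, the problem is solved by the linking mechanism of Jackson and Sonnenschein [JS07] and the artificial-currency reduction of Gorokh, Banerjee and Iyer [GBI17]. Without a prior, the literature has turned to individual guarantees, stated as a fraction of an agent's *ideal utility* [GBI21]. Fikioris, Banerjee and Tardos [FBT25] obtain such guarantees for dynamic max-min fairness. They deduce near-optimal welfare for identical agents with favorable distributions, and their bounds weaken with correlation over time. Csóka [Csó25, Csó26] obtains the optimal individual guarantee, which brings heterogeneous independent agents within a factor $1.283$ of Pareto efficiency. For arbitrary valuations, the partial allocation mechanism [CGG13] is truthful and loses a factor of up to $e$.

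These results leave open when a principal with neither money nor a prior can be truthful, fair and almost fully efficient. We answer this question for rounds of bounded size.

### 1.1 Our mechanism and results

Suppose that each of $n$ agents takes part in $d$ rounds, and that each round has at most $k$ participants. Let $P_{ij}$ be the fraction of agent $i$'s rounds that include agent $j$. The *partner concentration* is
$$\delta=\frac1n\sum_i\sum_{j\ne i}P_{ij}^2 .$$
For example, if the rounds are the edges of a $d$-regular graph, then $\delta=1/d$.

Our target is the competitive outcome. It maximizes a weighted sum of utilities, and it gives each agent the most she can get without imposing more than her fair share of externality on the others. With one item per round, this is a second-price auction in which every agent paces a budget optimally. Our mechanism, *Anchored Pacing*, finds suitable weights without letting any agent influence her own prices.

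**Main result: Worst-case valuations.** Anchored Pacing is exactly truthful. On every profile of bounded valuations, it approaches the competitive outcome as $\delta\to0$ (Theorem 3.1 and Corollary 3.2). The error bound does not depend on the number of agents, rounds or outcomes.

**Correlated rounds.** The mechanism can be run online after a short learning phase. For every ergodic process on a finite set of rounds that satisfies the same bounds, truthful reporting is optimal up to $o(T)$ over $T$ rounds. This holds even for an agent who knows everyone's future values (Theorem 4.1).

**Private requests.** Suppose that agents are independent, have bounded values, and each wants something in an $O(1/n)$ fraction of the rounds. Then participation need not be observed (Corollary 4.2). With one item per round, the outcome is within a factor $1+o(1)$ of Pareto efficiency, and almost every agent receives a $1-1/e-o(1)$ fraction of her ideal utility.

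**Impossibility results.** If $\delta$ is bounded away from zero, then so is the error of every truthful mechanism (Theorem 5.1). Hence $\delta\to0$ is necessary and sufficient (Corollary 5.2).

These are asymptotic results. We have not optimized the rates, which are slow, and the mechanism takes exponential time. Unlike the guarantees of [FBT25, Csó25], our utility bounds are for truthful play and do not protect a given agent against malicious coalitions.

### 1.2 Challenges and Technical Novelty

Competitive weights solve a fixed-point problem that may have many solutions. A small change in one report can destroy a solution, so an agent may have a large effect on prices even if she rarely meets any given rival. Large-market mechanisms avoid this by estimating prices from a sample of agents. Here there may be far more goods than agents, each wanted by only a few, so most prices cannot be estimated that way.

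We first show that an approximate solution has a short description. It consists of the weights of a small random set of *anchors*. Every other weight can be forecast from these and from that agent's own report. There are few enough descriptions that we can select an accurate one which, with high probability, no other agent can change on her own.

Some forecasts will be wrong, and exact truthfulness requires that we honor each agent's optimal choice anyway. Correcting one agent could disturb her neighbors and start a cascade. We prevent this by closing a round to agent $i$ whenever another participant's forecast could be wrong under *some* report of $i$. This rule does not depend on what $i$ reports. The remaining discrepancies are small, and rejection sampling removes them exactly.

### 1.3 Related Literature

Besides the papers above, Lin et al. [Lin+26] give optimal individual guarantees for jobs that wait in queues. The closest model to ours is that of Balseiro and Gur [BG19], adapted to artificial currency by Berriaud et al. [Ber+25]. There too, any two agents rarely meet. They show that adaptive pacing is an approximate equilibrium, assuming independent values and conditions that make the pacing weights unique. In general, second-price pacing equilibria need not be unique [Con+22] and are PPAD-hard to find [CKK21].

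Azevedo and Budish [AB19] and Hashimoto [Has18] obtain approximate and exact truthfulness, respectively, as the population grows over a fixed set of goods. Differential privacy gives approximately truthful selection of correlated equilibria in large games [Kea+14] and of Nash equilibria in low-dimensional aggregative games [Cum+15].

We borrow several tools.

- Charging an agent by withholding part of her allocation is the idea of [CGG13].
- Recovering a solution from a random subset of its coordinates follows [AKK99, KT00].
- Decoding individual choices from a stable public signal follows [Hsu+14]. We select the signal with the exponential mechanism [MT07].
- Serving an agent only if she cannot change the signal is a form of consensus and cross-checking [GH03, HH13].
- The two-agent step of our lower bound is the manipulation argument of Hurwicz [Hur72].

## 2 Resource Allocation with Changing Participants

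### 2.1 Agent Model

The rounds form a finite measure space $(\Omega,\mu)$. Round $\omega$ has participants $E(\omega)\subseteq[n]$ and a nonempty set $O(\omega)$ of outcomes from a fixed finite universe. The principal knows both. Let $\Omega_i=\{\omega:i\in E(\omega)\}$, and scale $\mu$ so that $\mu(\Omega_i)\le1$ for all $i$. In the setting of Section 1.1, each round has measure $1/d$.

Agent $i$ has a private valuation $v_i(\omega,o)\ge0$, which is zero outside $\Omega_i$. Write $m_i(\omega)=\max_o v_i(\omega,o)$. Scale is meaningless without money, so all valuations and reports are normalized to have $\int m_i\,d\mu=1$. Fix $H\ge1$, and call a valuation *bounded* if $m_i\le H$. Agents may report unbounded valuations. Agent $i$ has a public budget $b_i\in[1,H]$, and her fair share is $\alpha_i=b_i/\sum_jb_j$.

In each round the principal picks an outcome and decides which participants to *serve*. An agent who is not served gets value $0$. This covers combinatorial allocation with free disposal, reservations of time intervals within a booking period, and excludable public goods.

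A mechanism maps the reports and some initial coins to a lottery for each round. Agent $i$'s utility $U_i$ is the integral over rounds of her expected value in these lotteries. The mechanism is *truthful* if reporting $v_i$ maximizes her expected utility, whatever the others report.

Let $P_{ij}=\mu(\Omega_i\cap\Omega_j)$, and fix $k\ge1$ with $\sum_jP_{ij}\le k$ for all $i$. Any bound on the size of a round is a valid $k$. For $\rho\in(0,1/2]$, define
$$\chi_i(\rho)=\iint_{\Omega_i\times\Omega_i}\Big(\rho^{-|(E(\omega)\cap E(\omega'))\setminus\{i\}|}-1\Big)\,d\mu\,d\mu,\qquad \chi(\rho)=\frac1n\sum_i\chi_i(\rho).$$
This is small when two random rounds of an agent rarely share another participant. Since $\rho^{-m}-1\ge m$ for integers $m\ge0$, we have $\chi_i(\rho)\ge\sum_{j\ne i}P_{ij}^2$.

### 2.2 The Competitive Benchmark

Given weights $\lambda\in\mathbb R_{>0}^n$, the VCG price of outcome $o$ for agent $i$ is
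$$c_i(\omega,o;\lambda)=\max_{o'}\sum_{j\ne i}\lambda_j\big(v_j(\omega,o')-v_j(\omega,o)\big)\ge0 .$$
Some outcome always has price zero. A *plan* $a$ specifies a lottery over outcomes in each round, with everyone served. Let $u_i(a)$ and $C_i(a)$ be the integrals over $\Omega_i$ of $i$'s expected value and expected price. Define
$$W=\max_a\sum_i\lambda_iu_i(a),\qquad D_i=\sup\{u_i(a):C_i(a)\le b_i\}.$$
Thus $D_i$ is the most that agent $i$ can buy with her budget.

**Definition 2.1.** Utilities $(U_i)$ are *$\varepsilon$-competitive* if there are weights $\lambda$ and a plan $a$ such that:

- **(C1)** $\sum_i\lambda_iu_i(a)\ge W-\varepsilon n$ and $\sum_i(C_i(a)-b_i)_+\le\varepsilon n$.
- **(C2)** All but $\varepsilon n$ agents have $u_i(a)\ge(1-\varepsilon)D_i$ and $U_i\ge(1-\varepsilon)u_i(a)$.
- **(C3)** $\sum_i\lambda_iU_i\ge(1-\varepsilon)W$.

For $\varepsilon=0$, the plan is Pareto efficient and is every agent's favorite among the plans she can afford. Condition (C3) implies that no allocation improves every agent by a factor greater than $1/(1-\varepsilon)$.

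### 2.3 The Anchored Pacing Mechanism

Fix $\varepsilon\in(0,1]$ and set
$$M=\frac{100kH^2}{\varepsilon},\quad \zeta=M^{-4},\quad \sigma=M^{-8},\quad \tau=M^{-16},\quad \rho=M^{-150}.$$
We work with logarithms of weights. Let $I=[\log\frac14,\log M^6]$, an interval of length at most $M$. Let $\Gamma\subset I$ be a grid of spacing $\rho$, so that $\log|\Gamma|\le M^2$.

**The smoothed auction.** Given log-weights $x\in\mathbb R^n$, draw independent $z_j$ with density $f(z)=e^{-|z|/\sigma}/(2\sigma)$, and put $y=x+z$. Choose the outcome $o(\omega,y)$ that maximizes $\sum_je^{y_j}v_j(\omega,o)$, with fixed tie-breaking. Agent $i$'s charge for outcome $o$ is $\pi_i(\omega,o)=e^{-z_i}c_i(\omega,o;e^y)$. This function depends on neither $x_i$ nor $v_i$. For every $z$,
$$o(\omega,y)\ \text{ maximizes }\ e^{x_i}v_i(\omega,o)-\pi_i(\omega,o),\ \text{ and the maximum is nonnegative.}\tag{1}$$
For $R\subseteq\Omega_i$, let $u_i(x;R)$ and $s_i(x;R)$ be the integrals over $R$ of her expected value and expected charge.

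**Pacing.** We enforce budgets by reducing the probability of service. Let
$$\varphi(t)=\frac{t+e^{M(t-1)}}M,\qquad r_i=\int_{\Omega_i}\frac{m_i(\omega)}{|E(\omega)|}\,d\mu .$$
The function $\varphi$ is convex and increasing, $\varphi(1)=2/M$, and $\log\varphi'$ is $M$-Lipschitz. The number $r_i\in(0,1]$ is $i$'s utility when a random participant dictates each round and only the dictator is served. Define
$$G_i(x;R)=\log\frac{e^{x_i}\,\big(\zeta r_i+u_i(x;R)\big)\,\varphi'\big(s_i(x;R)/b_i\big)}{b_i}.$$
As a function of $x_i$, this has a unique zero (Lemma 3.3). We call it $F_i(x;R)$. It does not depend on $x_i$. We omit $R$ when $R=\Omega_i$.

**Algorithm 1: Anchored Pacing.** All quantities are computed from the reports.

1. *Initial coins.* Put each agent in the anchor set $L$ independently with probability $\rho$. For each $h\in\Gamma^L$, draw an independent rate-one exponential $X_h$.
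2. *Forecasts.* For each $h\in\Gamma^L$, define $\hat x(h)\in I^n$ as follows. For $j\in L$, set $\hat x_j(h)=h_j$. For $j\notin L$, form $\tilde G_j$ from $G_j$ by restricting the integrals $u_j$ and $s_j$ to rounds with $E(\omega)\setminus\{j\}\subseteq L$, multiplying each such round by $\rho^{1-|E(\omega)|}$, and giving the anchors log-weights $h$. Let $\hat x_j(h)$ be the point of $I$ nearest to the zero of $\tilde G_j$.
3. *Selection.* Let $\mathrm{err}_j(h)=|F_j(\hat x(h))-\hat x_j(h)|$ if $j$'s report is bounded, and $\mathrm{err}_j(h)=1$ otherwise. Let $Q(h)=\sum_j\mathrm{err}_j(h)$. Select the $h^*$ that minimizes $X_h\exp(Q(h)/M^{10})$, with fixed tie-breaking. Write $\hat x=\hat x(h^*)$.
4. *Admission.* For each $i\notin L$, hold the coins and the other reports fixed. Call $i$ *pivotal* if two of her possible reports lead to different $h^*$. Let $S_i$ be the set of $j\ne i$ such that $\mathrm{err}_j(h^*)>\tau$ under some report of $i$. Her *open* rounds are $R_i=\{\omega\in\Omega_i:E(\omega)\cap S_i=\emptyset\}$. *Admit* $i$ if she is not pivotal and $\mu(\Omega_i\setminus R_i)\le M^{-24}$. Anchors are never admitted, and only admitted agents are ever served.
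5. *Final weights.* For each admitted $i$, let $x_i^\dagger=F_i(\hat x;R_i)$. Let $u_i^\dagger$ and $s_i^\dagger$ be her value and charge on $R_i$ at $(x_i^\dagger,\hat x_{-i})$. Put $q_i=\exp(-2\tau/\sigma-\varphi(s_i^\dagger/b_i))$.
6. *Rounds.* In round $\omega$, with probability $\zeta/(1+\zeta)$, pick a uniformly random participant $i$. If she is admitted, choose her favorite outcome and serve only her, with probability $q_i$.

   With the remaining probability, run the auction. Let $N$ be the set of admitted agents for whom $\omega$ is open. Put $x^\circ=(x_i^\dagger,\hat x_{-i})$ if $N=\{i\}$, and $x^\circ=\hat x$ otherwise. Draw $y=x^\circ+z$, choose $o(\omega,y)$, and serve each $i\in N$ with probability
$$q_i\,\frac{f(y_i-x_i^\dagger)}{f(y_i-x_i^\circ)}.\tag{2}$$

## 3 Performance Guarantees for Anchored Pacing

**Theorem 3.1.** *Algorithm 1 has the following properties.*

1. *It is well defined and truthful on all valuations, for every value of its initial coins.*
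2. *If $\chi(\rho)\le\rho$, then for every profile of bounded valuations its utilities are $\varepsilon$-competitive with probability at least $1-\varepsilon$ over the initial coins.*

We first specialize the theorem to small rounds and then prove its two parts.

### 3.1 Rounds of Bounded Size

**Corollary 3.2.** *If every round has at most $k$ participants, then the conclusions of Theorem 3.1 hold for every $\varepsilon\in(0,1]$ with $\varepsilon\ge100kH^2\delta^{1/(150k)}$.*

*Proof.* For integers $0\le m\le k-1$ we have $\rho^{-m}-1\le m\rho^{1-k}$. Hence $\chi(\rho)\le\rho^{1-k}\delta$. The condition on $\varepsilon$ says that $\delta\le\rho^k$. ∎

### 3.2 Truthfulness (Proof of Theorem 3.1, Part 1)

We begin by showing that an agent's pacing weight is stable.

**Lemma 3.3.**

1. *As a function of $x_i$, $G_i$ has a unique zero $F_i$, and $|x_i-F_i|\le|G_i|$. The same holds for $\tilde G_i$.*
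2. *At the zero of $G_i$, we have $s_i<b_i$ and $b_i/2\le e^{x_i}(\zeta r_i+u_i)\le Mb_i$.*
3. *If $v_i$ is bounded, then $F_i\in I$. Opening or closing rounds, or changing the other agents' valuations or weights, within a set of $i$'s rounds of measure $m$ changes $F_i$ by at most $M^8m$. Moreover,*
$$|F_i(x)-F_i(x')|\le M^{16}\sum_{j\ne i}P_{ij}|x_j-x'_j|.$$

*Proof.* Both $u_i$ and $\bar s_i:=e^{-x_i}s_i$ are integrals of expectations of functions of $y$, namely $v_i$ and $e^{-y_i}c_i$ evaluated at $o(\omega,y)$. By (1), these functions take values in $[0,m_i(\omega)]$. Shifting $f$ by $t$ changes it by at most $|t|/\sigma$ in total variation. So $u_i$ and $s_i$ are continuous in $x$, and for bounded $v_i$,
$$|u_i(x;R)-u_i(x';R)|,\ \ |\bar s_i(x;R)-\bar s_i(x';R)|\ \le\ \frac H\sigma\sum_jP_{ij}|x_j-x_j'|.\tag{3}$$
Comparing (1) at two values of $x_i$ shows that the value and the charge of the chosen outcome are nondecreasing in $x_i$. Thus $G_i-x_i$ is continuous and nondecreasing. The same is true after any bounded nonnegative reweighting of the rounds. This proves the first claim.

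At the zero, (1) gives $s_i\le e^{x_i}u_i\le b_i/\varphi'(s_i/b_i)$. Since $\varphi'(1)>1$, this forces $s_i<b_i$. Hence $1/M\le\varphi'(s_i/b_i)\le2$, which proves the second claim.

Now let $v_i$ be bounded. By Cauchy–Schwarz, $1\le r_i\int m_i|E|\,d\mu\le r_ikH$. So $\zeta/(kH)\le\zeta r_i+u_i\le2$, and the second claim gives $F_i\in I$. At any $x_i\in I$, replacing $(u_i,\bar s_i)$ by another nonnegative pair changes $G_i$ by at most
$$kHM^4\,|\Delta u_i|+M^7\,|\Delta\bar s_i|\ \le\ \frac{M^8}{2H}\big(|\Delta u_i|+|\Delta\bar s_i|\big).\tag{4}$$
A change within rounds of measure $m$ moves each of $u_i$ and $\bar s_i$ by at most $Hm$. The remaining claims follow from (3), (4) and the first claim, applied at the old zero. ∎

**The mechanism is well defined.** We must check that (2) is at most $1$. This is immediate if $N=\{i\}$. Otherwise $N$ contains some $j\ne i$. The round is open for $j$, so $i\notin S_j$. In particular, $\mathrm{err}_i(h^*)\le\tau$ under the actual reports, so $i$'s report is bounded. Since $i$ is admitted, Lemma 3.3 gives $|x_i^\dagger-F_i(\hat x)|\le M^8M^{-24}=\tau$. Therefore $|x_i^\dagger-\hat x_i|\le2\tau$, and the ratio of densities in (2) is at most $e^{2\tau/\sigma}\le1/q_i$.

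In both cases, the density of $y$ on the event that $i$ is served is
$$q_i\,f(y_i-x_i^\dagger)\prod_{j\ne i}f(y_j-\hat x_j).$$
So in each open round she receives exactly $q_i$ times the smoothed auction at $(x_i^\dagger,\hat x_{-i})$. If she is truthful, then
$$U_i=\frac{q_i}{1+\zeta}\,(\zeta r_i+u_i^\dagger).\tag{5}$$

**No misreport helps.** Fix the coins and the other reports. Anchors and pivotal agents get nothing under any report, and neither status depends on the agent's own report. So let $i$ be neither. Then $h^*$ does not depend on her report. Neither does $\hat x_{-i}$, since $\hat x_j(h)$ uses only the reports of $j$ and of the anchors. By construction, the same holds for $S_i$, $R_i$ and her admission.

Suppose that she is admitted. Let $\lambda=e^{x_i^\dagger}$, $u=u_i^\dagger$ and $s=s_i^\dagger$ be the quantities under her true report. Under a misreport, let $s'$ be her charge on $R_i$, and let $u'$ be her true value for the corresponding smoothed auction on $R_i$. Integrating (1) gives $\lambda(u'-u)\le s'-s$. By concavity of the logarithm, the equation $G_i=0$, and convexity of $\varphi$,
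$$\log\frac{\zeta r_i+u'}{\zeta r_i+u}\le\frac{u'-u}{\zeta r_i+u}=\varphi'\Big(\frac s{b_i}\Big)\frac{\lambda(u'-u)}{b_i}\le\varphi\Big(\frac{s'}{b_i}\Big)-\varphi\Big(\frac s{b_i}\Big).\tag{6}$$
Her true value from dictating is at most $r_i$ under any report. So (6) shows that the misreport gives her at most (5). ∎

### 3.3 Efficiency and Fairness (Proof of Theorem 3.1, Part 2)

Assume that all reports are bounded and that $\chi(\rho)\le\rho$. We show that an accurate forecast exists, that the mechanism selects one, and that it then admits almost everyone.

**Lemma 3.4.** $\mathbb E_L[\min_hQ(h)]\le2nM^{-50}$.

*Proof.* By Lemma 3.3, $F:I^n\to I^n$ is continuous, so Brouwer's theorem gives a fixed point $x^*$. Round its coordinates to $\Gamma$ to obtain $x^\flat$. Neither point depends on $L$. Let $h$ be the restriction of $x^\flat$ to $L$.

Fix $i$ and condition on $i\notin L$. In $\tilde G_i$, round $\omega\in\Omega_i$ is multiplied by
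$$Y_\omega=\rho^{1-|E(\omega)|}\,\mathbb 1[E(\omega)\setminus\{i\}\subseteq L].$$
These variables satisfy $\mathbb E[Y_\omega]=1$ and $\mathbb E[Y_\omega Y_{\omega'}]=\rho^{-|(E(\omega)\cap E(\omega'))\setminus\{i\}|}$. Hence, at the deterministic point $(F_i(x^\flat),x^\flat_{-i})$, the reweighted integrals are unbiased estimates of $u_i$ and $\bar s_i$, each with variance at most $H^2\chi_i(\rho)$.

The function $G_i$ vanishes at this point, and $F_i(x^\flat)\in I$. So (4) and Lemma 3.3 give
$$\mathbb E\,|\hat x_i(h)-F_i(x^\flat)|\le M^8\sqrt{\chi_i(\rho)}.$$
Also $|F_i(x^\flat)-x_i^*|\le kM^{16}\rho$. If instead $i\in L$, then $|\hat x_i(h)-x_i^*|\le\rho$. Summing over agents and using Jensen's inequality,
$$\mathbb E\,\|\hat x(h)-x^*\|_1\le n\big(M^8\sqrt\rho+kM^{16}\rho\big)\le2nM^{-67}.$$
By Lemma 3.3 and the symmetry of $P$, the map $F$ is $kM^{16}$-Lipschitz in $\ell_1$. Therefore $Q(h)\le M^{17}\|\hat x(h)-x^*\|_1$. ∎

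**Lemma 3.5.** *We have $\mathbb E[Q(h^*)]\le3nM^{-50}$. With probability at least $1-1/M$, no agent is pivotal.*

*Proof.* Fix $L$. The times $T_h=X_h\exp(Q(h)/M^{10})$ are independent exponentials with rates $g_h=\exp(-Q(h)/M^{10})$. Let $g=\sum_hg_h$. Then $h^*=h$ with probability $g_h/g$.

The entropy of this distribution is $\mathbb E[Q(h^*)\mid L]/M^{10}+\log g$, and it is at most $|L|\log|\Gamma|$. Since $g\ge\max_hg_h$,
$$\mathbb E[Q(h^*)\mid L]\le\min_hQ(h)+M^{12}|L|.$$
Lemma 3.4 and $\mathbb E|L|=\rho n$ give the first claim.

Now let $i\notin L$ change her report arbitrarily, and fix $h$. This changes $\mathrm{err}_i(h)$ by at most $M$. For $j\ne i$, it leaves $\hat x_j(h)$ unchanged and affects $F_j(\hat x(h))$ only through the rounds in $\Omega_i\cap\Omega_j$. By Lemma 3.3,
$$|\Delta\,\mathrm{err}_j(h)|\le M^8P_{ij}.\tag{7}$$
So $Q(h)$ changes by at most $M+kM^8\le M^9/2$, and $T_h$ changes by a factor of at most $e^{1/(2M)}$. Hence nobody is pivotal if all other times exceed the smallest by a factor greater than $e^{1/M}$. This has probability
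$$\sum_h\frac{g_h}{g_h+e^{1/M}(g-g_h)}\ge e^{-1/M}\ge1-\frac1M.\qquad∎$$

Call agent $i$ *good* if she is admitted and $|x_i^\dagger-\hat x_i|\le2\tau$.

**Lemma 3.6.** *With probability at least $1-2/M$, all but $nM^{-8}$ agents are good.*

*Proof.* Let $Z$ be the set of agents $j$ with $\mathrm{err}_j(h^*)>\tau/2$ or $\max_{i\ne j}P_{ij}>M^{-24}/2$. By Lemma 3.5 and the bound $\chi_j\ge\sum_{i\ne j}P_{ij}^2$,
$$\mathbb E|Z|\le6nM^{-34}+4M^{48}\rho n\le7nM^{-34}.$$
By (7), $S_i\subseteq Z$ for every $i\notin L$. Therefore
$$\sum_{i\notin L}\mu(\Omega_i\setminus R_i)\le\sum_{j\in Z}\sum_iP_{ij}\le k|Z|,$$
so at most $kM^{24}|Z|$ agents have too many closed rounds.

These agents, together with $L$ and $Z$, number at most $\rho n+14kM^{-10}n\le nM^{-9}$ in expectation. By Markov's inequality, they number at most $nM^{-8}$ with probability at least $1-1/M$. If nobody is pivotal, every other agent is admitted and satisfies $|x_i^\dagger-\hat x_i|\le\tau+\tau/2$. ∎

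The last step compares the smoothed auction with the benchmark. We defer the calculation to Appendix A.

**Lemma 3.7.** *If all but $nM^{-8}$ agents are good, then the utilities are $(18/M)$-competitive. The witnesses are $\lambda=e^{\hat x}$ and the plan $a$ that runs the smoothed auction at $\hat x$.*

Since $18/M\le\varepsilon/5$, Lemmas 3.6 and 3.7 complete the proof of Theorem 3.1. ∎

## 4 Online Allocation

We now let values be reported one round at a time. The proofs for this section are in Appendix B.

### 4.1 Correlated Values

Given the horizon $T$, the online mechanism collects reports for $T_0=\lceil\sqrt T\rceil$ rounds and serves nobody. Let $d_0$ be the largest number of these rounds attended by one agent. The mechanism gives each of these rounds measure $1/d_0$, normalizes the reports, and runs Steps 1–5. An all-zero report is replaced by a fixed default. If the observed participation omits an agent or violates the bound $k$, the mechanism serves nobody.

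In later rounds it rescales each agent's reports by the same factor and runs Step 6. A round is open for $i$ if she takes part and no member of $S_i$ does. Let $d_1=d_0(T-T_0)/T_0$. In each open round, $i$ is billed $1/d_1$ times her expected charge in the smoothed auction at $(x_i^\dagger,\hat x_{-i})$. If this would take her total above $s_i^\dagger$, she is neither billed nor served in that auction.

Consider a sequence of rounds, including their true valuations, that takes finitely many values, each with a positive limiting frequency. Almost every path of a stationary ergodic process on a finite set has this property. The *limit instance* has $\mu$ proportional to these frequencies, with $\max_i\mu(\Omega_i)=1$. The mechanism does not know it.

**Theorem 4.1.** *Suppose that the limit instance satisfies $\sum_jP_{ij}<k$ and $m_i<H$ for all $i$, and $\chi(\rho)<\rho$.*

1. *If the others report truthfully, an agent gains at most $o(T)$ in expectation from any deviation, even if she knows the whole sequence in advance.*
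2. *For large $T$, with probability at least $1-\varepsilon$ over the initial coins, the expected truthful utilities divided by $d_1$ are $\varepsilon$-competitive in the limit instance.*

No mixing or decorrelation parameter enters the limiting guarantee.

### 4.2 Private Requests and Ideal Utility

Now let rounds be i.i.d., with a fixed outcome set and valuations that are independent across agents. Each agent knows her own distribution, and her valuation is nonzero with probability at most $p$. The principal does not see who has demand.

To represent this, take $\Omega=[0,1]^n$ with $\mu$ equal to $1/p$ times Lebesgue measure. Let $E(\omega)=\{i:\omega_i\le p\}$, and let $v_i$ depend only on $\omega_i$. This participation structure is the same for all distributions. Boundedness means that an agent's value never exceeds $H/p$ times her expected best value in a round.

Agents report their distributions in place of the learning phase, and we set $d_1=pT$. The participants of a round are the agents who request. A truthful agent requests whenever her valuation is nonzero, and adds random zero-valued requests to reach probability exactly $p$.

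With one item per round, the ideal utility $v_i^\star(\alpha_i)$ of [GBI21] is the expected value per round from receiving the item on the top $\alpha_i$ quantile of $i$'s values.

**Corollary 4.2.** *Let $k=1+np$, and suppose that valuations are bounded and $2kp\le\rho^2$. Then truthful play is an equilibrium up to $o(T)$. Its limiting utilities are $\varepsilon$-competitive with probability at least $1-\varepsilon$. On this event, if there is one item per round, all but $\varepsilon n$ agents have limiting per-round utility at least*
$$(1-3\varepsilon)\Big(1-\frac1{e(1-p)}\Big)\,v_i^\star(\alpha_i).$$

For constant $H$ and $p=O(1/n)$, we may take $\varepsilon=O(n^{-1/300})$. The fraction $1-1/e$ cannot be improved, even by a fully informed principal [FBT25].

## 5 Impossibility Results

Recurring partners rule out the guarantee of Theorem 3.1 on every participation structure in which agents are equally active.

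**Theorem 5.1.** *There is an absolute constant $\varepsilon_0>0$ with the following property. Suppose that $\mu(\Omega_i)=b_i=1$ for all $i$ and that $\delta>0$. Put $H=2k/\delta$ and $\varepsilon=\varepsilon_0\delta^2/k^3$. Then there are outcome sets for which no truthful mechanism is $\varepsilon$-competitive with probability at least $1-\varepsilon$ on every bounded profile.*

The proof, in Appendix C, finds many disjoint pairs of agents who meet often. It gives each pair two items that nobody else wants. Each pair then forms a two-agent economy in which competitive outcomes can be manipulated.

Combining this with Corollary 3.2 gives the characterization.

**Corollary 5.2.** *Fix $k$. Consider a sequence of participation structures with at most $k$ agents per round and $\mu(\Omega_i)=b_i=1$ for all $i$. The following are equivalent.*

1. *The partner concentration $\delta$ tends to zero.*
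2. *For every $\varepsilon>0$ and $H\ge1$, all sufficiently late structures have the following property. For every choice of outcome sets, some truthful mechanism is $\varepsilon$-competitive with probability at least $1-\varepsilon$ on every bounded profile.*

## 6 Conclusion

When rounds are small, variety among an agent's rivals can replace a prior: it allows an exactly truthful mechanism without money to approach the competitive outcome on worst-case bounded valuations. Without that variety, no truthful mechanism can.

We leave open the optimal rate in $\delta$ and $k$, the case of participation that is both private and correlated, and when these guarantees can be combined with optimal protection against malicious agents.

## References

- [AB19] E. Azevedo and E. Budish. Strategy-proofness in the large. *Review of Economic Studies*, 2019.
- [AKK99] S. Arora, D. Karger and M. Karpinski. Polynomial time approximation schemes for dense instances of NP-hard problems. *JCSS*, 1999.
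- [Ber+25] D. Berriaud, E. Elokda, D. Jalota, E. Frazzoli, M. Pavone and F. Dörfler. To spend or to gain: Online learning in repeated karma auctions. *AAMAS*, 2025.
- [BG19] S. Balseiro and Y. Gur. Learning in repeated auctions with budgets: Regret minimization and equilibrium. *Management Science*, 2019.
- [CGG13] R. Cole, V. Gkatzelis and G. Goel. Mechanism design for fair division. *EC*, 2013.
- [CKK21] X. Chen, C. Kroer and R. Kumar. The complexity of pacing for second-price auctions. arXiv:2103.13969.
- [Con+22] V. Conitzer, C. Kroer, E. Sodomka and N. Stier-Moses. Multiplicative pacing equilibria in auction markets. *Operations Research*, 2022.
- [Csó25] E. Csóka. Prior-free collusion-proof dynamic mechanisms. arXiv:2511.15727.
- [Csó26] E. Csóka. A 1.283 price-of-anarchy bound for the repeated virtual first-price auction. arXiv:2609.05499.
- [Cum+15] R. Cummings, M. Kearns, A. Roth and Z. S. Wu. Privacy and truthful equilibrium selection for aggregative games. *WINE*, 2015.
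- [FBT25] G. Fikioris, S. Banerjee and É. Tardos. Beyond worst-case online allocation via dynamic max-min fairness. arXiv:2310.08881.
- [GBI17] A. Gorokh, S. Banerjee and K. Iyer. From monetary to non-monetary mechanism design via artificial currencies. *EC*, 2017.
- [GBI21] A. Gorokh, S. Banerjee and K. Iyer. The remarkable robustness of the repeated Fisher market. *EC*, 2021.
- [GH03] A. Goldberg and J. Hartline. Competitiveness via consensus. *SODA*, 2003.
- [Has18] T. Hashimoto. The generalized random priority mechanism with budgets. *Journal of Economic Theory*, 2018.
- [HH13] B. Ha and J. Hartline. Mechanism design via consensus estimates, cross checking, and profit extraction. *ACM TEAC*, 2013.
- [Hsu+14] J. Hsu, Z. Huang, A. Roth, T. Roughgarden and Z. S. Wu. Private matchings and allocations. *STOC*, 2014.
- [Hur72] L. Hurwicz. On informationally decentralized systems. In *Decision and Organization*, 1972.
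- [JS07] M. Jackson and H. Sonnenschein. Overcoming incentive constraints by linking decisions. *Econometrica*, 2007.
- [Kea+14] M. Kearns, M. Pai, A. Roth and J. Ullman. Mechanism design in large games: Incentives and privacy. *ITCS*, 2014.
- [KT00] J. Katz and L. Trevisan. On the efficiency of local decoding procedures for error-correcting codes. *STOC*, 2000.
- [Lin+26] D. X. Lin, C. Onyeze, G. Fikioris, S. Banerjee and É. Tardos. Non-monetary mechanisms for stochastic scheduling via sampled pairwise externality compensation. arXiv:2610.25067.
- [MT07] F. McSherry and K. Talwar. Mechanism design via differential privacy. *FOCS*, 2007.

## A Deferred Proofs from Section 3

*Proof of Lemma 3.7.* Write $u_i=u_i(\hat x)=u_i(a)$ and $s_i=s_i(\hat x)$. For every agent, $s_i\le\lambda_iu_i\le\lambda_i\le M^6$. We repeatedly use $kH^2\le M/100$.

**Effect of the noise.** Since $\mathbb E[e^{tz_j}]=(1-t^2\sigma^2)^{-1}$, both $e^{z_j}-1$ and $e^{z_j-z_i}-1$ have second moment at most $(1-4\sigma^2)^{-2}-1\le16\sigma^2$. For all outcomes $o$ simultaneously,
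$$|\pi_i(\omega,o)-c_i(\omega,o;\lambda)|\le M^6H\sum_{j\in E(\omega)\setminus\{i\}}|e^{z_j-z_i}-1|.$$
Hence, under any rule for choosing outcomes, even one that depends on $z$,
$$\text{agent $i$'s total expected charge and total expected price differ by at most }4\sigma M^6Hk\le1/M.\tag{8}$$
The auction maximizes $\sum_j\lambda_je^{z_j}v_j$. So in round $\omega$ it loses at most $M^6H\sum_{j\in E(\omega)}|e^{z_j}-1|$ of the optimal $\lambda$-weighted value. Integrating,
$$\sum_i\lambda_iu_i\ge W-n/M.\tag{9}$$

**Good agents.** Let $i$ be good. Put $w_i=\lambda_i(\zeta r_i+u_i)$ and $w_i^\dagger=e^{x_i^\dagger}(\zeta r_i+u_i^\dagger)$. By (3) and the admission rule, passing from $(\hat x,\Omega_i)$ to $((x_i^\dagger,\hat x_{-i}),R_i)$ changes each of $u_i$ and $\bar s_i$ by at most $H(2\tau/\sigma+M^{-24})\le3HM^{-8}$.

Also $|\lambda_ie^{-x_i^\dagger}-1|\le3\tau$. Lemma 3.3 gives $s_i^\dagger<b_i\le H$ and $1/2\le w_i^\dagger\le HM$. Therefore
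$$\lambda_i|u_i-u_i^\dagger|\le\frac1M,\qquad|s_i-s_i^\dagger|\le\frac1M,\qquad|w_i-w_i^\dagger|\le\frac1M.\tag{10}$$
In particular, $1/3\le w_i\le2HM$. Since $\varphi(s_i^\dagger/b_i)\le2/M$, we have $q_i/(1+\zeta)\ge1-3/M$. So (5) gives
$$\lambda_iU_i\ge(1-3/M)\lambda_iu_i-1/M.\tag{11}$$

**Condition (C1).** The first inequality follows from (9). By (8) and (10), a good agent has $C_i(a)\le b_i+2/M$. Every agent has $C_i(a)\le2M^6$. So the total excess over budgets is at most $2n/M+2n/M^2\le3n/M$.

**Condition (C2).** Agents who are not good contribute at most $n/M^2$ to $\sum_i\lambda_iu_i$. With (9), this gives $W\le3HMn$. Random dictatorship is a plan, so $\sum_i\lambda_ir_i\le W$, and hence $\sum_i\lambda_i\zeta r_i\le n/M^2$.

Call $i$ *typical* if she is good and $\lambda_i\zeta r_i\le1/M$. All but $2n/M$ agents are typical. A typical agent has $\lambda_iu_i\ge1/4$, so (11) gives $U_i\ge(1-7/M)u_i$.

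Let $i$ be typical, and let $a'$ be any plan with $C_i(a')\le b_i$. By (1), (8) and (10),
$$\lambda_i\big(u_i(a')-u_i\big)\le b_i+1/M-s_i\le b_i-s_i^\dagger+2/M.$$
Put $t=s_i^\dagger/b_i\in[0,1)$. The equation $G_i=0$ says that $b_i=w_i^\dagger\varphi'(t)$. Moreover,
$$(1-t)\varphi'(t)\le1/M+(1-t)e^{-M(1-t)}\le2/M.$$
So $b_i-s_i^\dagger\le2w_i^\dagger/M$, while $w_i^\dagger\le\lambda_iu_i+2/M$. Taking the supremum over $a'$,
$$\lambda_i(D_i-u_i)\le\frac2M\lambda_iu_i+\frac3M\le\frac{14}M\lambda_iu_i.$$
Thus $u_i\ge(1-14/M)D_i$.

**Condition (C3).** Summing (11) over the good agents and using (9) gives $\sum_i\lambda_iU_i\ge(1-3/M)W-3n/M$. The typical agents alone show that $W\ge n/5$. Hence $\sum_i\lambda_iU_i\ge(1-18/M)W$. ∎

## B Deferred Proofs from Section 4

*Proof of Theorem 4.1.* Let $\mu_0$ count the learning rounds, each with measure $1/d_0$. Let $\mu_1$ count the later rounds, each with measure $1/d_1$. On each of the finitely many possible rounds, $\mu_0/\mu\to1$ and $\mu_1/\mu\to1$. So the three measures agree on the integral of every nonnegative function up to a uniform factor $1+o(1)$. For large $T$, the truthful learning instance therefore satisfies the hypotheses of Theorem 3.1.

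**Truthful play.** The check that (2) is a probability used only admission and the sets $S_j$, so it applies to the later rounds too. Fix $\gamma>0$. For large $T$, a truthful agent's bills over the first $1-\gamma$ fraction of the later rounds total $(1-\gamma+o(1))s_i^\dagger\le s_i^\dagger$. So she is refused only in the last $\gamma$ fraction. Since $\gamma$ is arbitrary, her expected utility divided by $d_1$ is $U_i+o(1)$, with $U_i$ as in (5).

By Lemmas 3.6 and 3.7, with probability at least $1-\varepsilon$ these $U_i$ are $(\varepsilon/5)$-competitive for $\mu_0$, with weights at most $M^6$. Pass to $\mu$, and rescale each weight to offset the change of normalization. Each of $u_i(a)$, $C_i(a)$ and $W$ changes by a factor $1+o(1)$. So does $D_i$, because a plan slightly over budget can be mixed with a plan of price zero. Admitted agents have $U_i$ bounded below independently of $T$, so the additive $o(1)$ error is also a relative one. This proves the second claim.

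**Deviations.** As in Section 3.2, agent $i$ cannot affect her admission. If she is admitted, she cannot affect $S_i$ or $\hat x_{-i}$ either. Let $\lambda,u,s$ be her truthful quantities, and let $s'$ be the spending limit that results from her actual learning-phase reports. By Lemma 3.3, $s'<b_i$.

Consider a later open round. By (1), whatever she reports, $\lambda$ times her true expected value minus her expected charge is at most its value under truthful play. That value is nonnegative, so the bound also holds when she is refused.

Let $u'$ be her total true expected value in the smoothed auctions for which she is billed, divided by $d_1$. Her bills total at most $s'$. So along every history,
$$\lambda u'-s'\le(1+o(1))(\lambda u-s).$$
Her value from dictating is at most $r_i+o(1)$. Inequality (6) therefore holds up to $o(1)$, and her expected utility divided by $d_1$ is at most $U_i+o(1)$. ∎

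*Proof of Corollary 4.2.* Here $\mu(\Omega_i)=1$ and $P_{ij}=p$ for $i\ne j$. Also
$$\chi(\rho)=\big(1+p^2(1/\rho-1)\big)^{n-1}-1\le e^{kp/\rho}-1\le\rho,$$
so Theorem 3.1 applies. By the law of large numbers, a truthful agent's spending limit costs her $o(T)$.

The deviation bound above also covers false requests. An agent who does not request has zero value and zero charge, which is no better than the maximum in (1). When her valuation is zero, that maximum is zero and dictating is worthless, so requesting cannot help. The other agents' requests do not depend on her actions. Summing the per-round bounds and taking expectations proves the equilibrium claim.

For the last claim, let $V_j$ be agent $j$'s value for the item, and fix an agent $i$ who satisfies (C2). Let $Y_1\ge Y_2$ be the two largest of the $\lambda_jV_j$ with $j\ne i$. For $y\ge0$, write $p_j=\Pr[\lambda_jV_j>y]\le p$ and $\Phi(y)=\Pr[Y_1\le y]$. The probability that exactly one of these bids exceeds $y$ is
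$$\Phi\sum_{j\ne i}\frac{p_j}{1-p_j}\le\frac{\Phi\log(1/\Phi)}{1-p}\le\frac1{e(1-p)}.$$
With $\kappa=1-\frac1{e(1-p)}$, this gives $\Pr[Y_2>y]\ge(\kappa-\Phi(y))_+$.

Under any outcome, the participants' prices sum to at least the second-highest bid. So (C1) gives $\mathbb E[Y_2]/p\le(1+\varepsilon)\sum_jb_j$.

Consider the plan that gives $i$ the item when $V_i$ is positive and in its top $\alpha_i$ quantile, and $Y_1$ is in its bottom $\kappa$ quantile, randomizing at atoms. Otherwise it chooses an outcome of price zero for $i$. By independence, its value to her is $\kappa v_i^\star(\alpha_i)/p$. Its price is at most
$$\frac{\alpha_i}p\int_0^\infty(\kappa-\Phi(y))_+\,dy\le\frac{\alpha_i}p\,\mathbb E[Y_2]\le(1+\varepsilon)b_i.$$
Mixing it with a plan of price zero gives $pD_i\ge\kappa v_i^\star(\alpha_i)/(1+\varepsilon)$. Her limiting per-round utility is $pU_i\ge(1-\varepsilon)^2pD_i$, and the claim follows. ∎

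## C Deferred Proofs from Section 5

*Proof of Theorem 5.1.* We first treat two agents and then embed many copies of that instance.

**Two agents.** There is one unit each of a red good and a blue good. An agent of type $t$ values them at $t$ and $1-t$. We use the three profiles
$$(t_1,t_2)\in\{(0.9,\,0.6),\ (0.9,\,0.8),\ (0.7,\,0.6)\}.$$
A plan divides both goods fully. If it gives utilities $u_1,u_2$, its prices are $K_1=\lambda_2(1-u_2)$ and $K_2=\lambda_1(1-u_1)$.

Call an allocation *$\eta$-acceptable* if there are weights and a plan such that the plan loses at most $\eta$ of the optimal weighted welfare, $K_1,K_2\le1+\eta$, and both agents satisfy the inequalities of (C2) with $\eta$. We claim that every limit of $\eta$-acceptable allocations as $\eta\to0$ is Pareto efficient and gives each agent at least $1/2$.

Suppose that $u_1\le1/2-\kappa$ along a subsequence, for some $\kappa>0$. Comparing the plan with giving everything to agent 2 yields, for small $\eta$,
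$$K_1\le\lambda_1u_1+\eta=K_2\frac{u_1}{1-u_1}+\eta\le1-\kappa.$$
So agent 1 can also afford a fraction $g=\min\{1,\kappa/\lambda_2\}$ of agent 2's bundle. This is worth at least $g/2$ to her.

The agents' values for each good differ by a factor of at most $4$. Thus $u_1\le4(1-u_2)\le4/\lambda_2$, and so $u_1\le4g/\kappa$. Therefore $D_1>0$ and $D_1\ge(1+\kappa/8)u_1$. This contradicts (C2) for small $\eta$. The same argument applies to agent 2.

For small $\eta$ we also have $\max\{\lambda_1,\lambda_2\}\ge1$. Otherwise $D_1=D_2=1$, whereas $u_1+u_2\le1.3$. Normalize the weights and pass to a convergent subsequence. The limit plan then maximizes a nonzero weighted sum of utilities. Both limit weights are positive, since both agents receive something. So the limit plan is Pareto efficient. By (C2), the limit allocation gives each agent at least as much as the limit plan. This proves the claim.

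Since $t_1>t_2>1/2$, such a limit allocation gives agent 2 all of the blue good and a fraction $\beta$ of the red good. Agent 1 gets the rest, and
$$1-\frac1{2t_2}\le\beta\le1-\frac1{2t_1}.$$
Thus $\beta\ge3/8$ on the second profile and $\beta\le2/7$ on the third.

Suppose that truthful mechanisms were $\eta$-acceptable with probability $1-\eta$ on all three profiles, for a sequence $\eta\to0$. On the first profile, agent 2 can report $0.8$, which forces $\mathbb E[\beta]\ge3/8-o(1)$. Agent 1 can report $0.7$, which forces $\mathbb E[\beta]\le2/7+o(1)$. This is a contradiction. Hence there is an absolute constant $\eta_0\in(0,1)$ for which no such mechanism exists.

**Many disjoint pairs.** Put $\theta=\delta/(2k)$. Since $\sum_{j\ne i}P_{ij}^2\le k\max_{j\ne i}P_{ij}$, at least $\theta n$ agents have a partner with $P_{ij}\ge\theta$. Each agent has at most $k/\theta$ such partners. So a maximal matching of these pairs has size at least $cn$, where $c=\theta^2/(2k)=\delta^2/(8k^3)$.

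In every round shared by a matched pair $\{i,j\}$, place a red item and a blue item for that pair. An outcome assigns each item to a member of its pair. A member of type $t$ values the two items additively at $t/P_{ij}$ and $(1-t)/P_{ij}$, and values nothing else. Unmatched agents value every outcome of their own rounds at $1$. All these valuations are normalized and bounded by $1/\theta=H$.

Averaging over its shared rounds turns each pair into the two-agent instance. The loss in weighted welfare is the sum of the pairs' losses. An agent's $D_i$ is the same as within her pair, and her price $C_i(a)$ is at least her price within the pair. So if the utilities are $\varepsilon$-competitive with $\varepsilon\le\eta_0$, then at most $3\varepsilon n/\eta_0$ pairs fail to be $\eta_0$-acceptable.

Suppose that a mechanism as in the theorem exists for $\varepsilon=c\eta_0^2/12$. Give each pair one of the three profiles, independently and uniformly. A uniformly random pair then fails with probability at most
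$$\varepsilon+\frac{3\varepsilon}{c\eta_0}\le\frac{\eta_0}3.$$
Fix a pair, and profiles for all other pairs, for which this bound holds. The induced two-agent mechanism is truthful, and it fails with probability at most $\eta_0$ on each of the three profiles. This contradicts the choice of $\eta_0$. The theorem follows with $\varepsilon_0=\eta_0^2/96$. ∎
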